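\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bT}{\boldsymbol{T}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\type}{type}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A Lex Plus Powers Theorem for Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the lex plus powers inequalities from homogeneous ideals to all
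ideals in regular local rings, in any characteristic, including mixed
characteristic. If an ideal contains a regular sequence $f_1,\dots,f_c$ with
$f_i\in\m^{a_i}$, then its Betti numbers are bounded by a weighted sum of the
Betti numbers of lex plus powers ideals of type $\{a_1,\dots,a_c\}$. The same
sum computes the multiplicity of the quotient, and the total weight is
$e(R/(f_1,\dots,f_c))/(a_1\cdots a_c)$. Nothing is assumed about the initial
forms of the $f_i$. We also prove a growth bound of Eisenbud-Green-Harris type
over every Cohen-Macaulay local ring. It gives a sharp bound for the number of
generators of an $\m$-primary ideal in terms of its multiplicity and its order.
\end{abstract}

\maketitle

\section{Introduction}

Lex ideals solve the basic extremal problems about homogeneous ideals. Macaulay
\cite{Mac} used them to classify Hilbert functions, and Bigatti \cite{Big},
Hulett \cite{Hul} and Pardue \cite{Par} showed that they have the largest
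graded Betti numbers allowed by their Hilbert functions. Eisenbud, Green and
Harris \cite{EGH} asked what more can be said about an ideal containing a
regular sequence of degrees $a_1,\dots,a_c$. They predicted that the sequence
may be replaced by powers of the variables. Charalambous and Evans made the
corresponding prediction for all graded Betti numbers. Richert and Sabourin
\cite{RS} showed, by taking residuals, that the predictions for the first and
for the last Betti numbers are equivalent. Mermin and Murai \cite{MM} settled
the case of monomial regular sequences, and both conjectures have recently been
proved in characteristic zero by OpenAI \cite{OA1,OA2}.

The results on lex ideals have long been applied to local rings as well (see
\cite{ERV,Val,RoSh}). Indeed, passing to the tangent cone preserves the Hilbert
function and cannot lower the Betti numbers. This route is not open for lex
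plus powers ideals. The initial forms of a regular sequence need not be a
regular sequence, and the tangent cone of an ideal containing a regular
sequence of orders $a_1,\dots,a_c$ may contain no regular sequence of these
degrees. In fact, the literal local versions of both conjectures are false
(Example \ref{e:fails}).

We show that the lex plus powers inequalities hold in local rings once the
single extremal ideal is replaced by a weighted sum of such ideals. Let
$(R,\m)$ be a regular local ring, let $f_i\in\m^{a_i}$ form a regular sequence,
and put
\[
\rho=\frac{e\bigl(R/(f_1,\dots,f_c)\bigr)}{a_1\cdots a_c}.
\]
For a homogeneous regular sequence of degrees $a_1,\dots,a_c$ this number is
$1$. Our main result, Theorem \ref{t:main} in section \ref{s:betti}, attaches
to every ideal $I$ containing the $f_i$ some lex plus powers ideals $L_s$ of a
polynomial ring $P$, and weights $\gamma_s>0$, such that
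\[
\sum_s\gamma_s=\rho\qquad\text{and}\qquad
\beta_i(R/I)\le\sum_s\gamma_s\,\beta_i(P/L_s)\quad\text{for all } i.
\]
The same weighted sum controls the Hilbert-Samuel function of $R/I$ and
computes its multiplicity. In section \ref{s:apply} we prove a companion growth
bound, for which $R$ need only be Cohen-Macaulay. It applies to the classical
problem of bounding the number of generators of an ideal \cite{Sal,BER}. For
instance, if $R$ is Cohen-Macaulay of dimension $n$ and $I\subseteq\m^2$ is
$\m$-primary, then
\[
\mu(I)\le n+\frac{1}{2^n}\binom{n}{\lfloor n/2\rfloor}\,e(I).
\]
The coefficient of $e(I)$ is about $\sqrt{2/\pi n}$, where the elementary bound
has coefficient $1$, and it is best possible for every $n\ge 3$.

The proofs use commuting matrix roots of the $f_i$. The existence of such roots
goes back to Backelin, Herzog and Ulrich \cite{BH,HUB}. The idea of treating
commuting roots as new variables in the Eisenbud-Green-Harris problem is that
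of \cite{OA1,OA2}, and Iyengar, Ma and Walker \cite{IMW} have used the related
Ulrich modules to compare Betti numbers with lengths. In the graded case the
roots generate the maximal ideal, in a suitable sense, so that a minimal
resolution transfers directly to the new variables. In a local ring they need
not do so. We measure this failure by $\rho$, and we recover the Betti numbers
by deforming the roots (Lemma \ref{l:deform}).

Our results have two limitations. For homogeneous ideals they give only an
averaged statement, so they do not reprove the single-ideal theorem of
\cite{OA1,OA2}. Also, although the factor $\rho$ cannot be improved by any
constant factor independent of the dimension (Example \ref{e:rho}), the bounds
are not sharp in a regular ring of fixed dimension when $\rho$ is very large.
Theorem \ref{t:last} goes only part of the way in that range.

\section{Background}

All rings are commutative and Noetherian, and all modules are finitely
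generated. We write $\ell$ for length, $\mu$ for the minimal number of
generators, $e(R)$ for the multiplicity of a local ring, and $e(I)$ for the
Hilbert-Samuel multiplicity of an ideal of finite colength. The Betti numbers
of a module $X$ over a local ring $(R,\m,k)$ are
$\beta_i(X)=\dim_k\Tor_i^R(X,k)$. Let $P=k[T_1,\dots,T_n]$, with $\n=(T_1,\dots,T_n)$
and $T_1>\dots>T_n$. We use the same notation for the total Betti numbers of
graded $P$-modules.

\begin{definition}
Let $\A=\{a_1,\dots,a_c\}$ be a list of integers with $2\le a_1\le\dots\le a_c$
and $0\le c\le n$. Put $|\A|=a_1\cdots a_c$ and
$T^{\A}=(T_1^{a_1},\dots,T_c^{a_c})$. An ideal of $P$ is an \emph{$\A$-lex plus
powers ideal} if it is the sum of $T^{\A}$ and a lex ideal.
\end{definition}

We allow the unit ideal, and we do not ask that the powers be minimal
generators. Thus, for $c=n$, our proper ideals are the ones called
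$\mathrm{lpp}_{\le}(\A)$ in \cite{RS}. The following theorem holds over every
field. The first assertion is due to Clements and Lindstr\"om \cite{CL}, and
the second to Mermin and Murai \cite[Theorems 3.1 and 8.1]{MM}.

\begin{theorem}\label{t:pure}
If $K\subseteq P$ is a homogeneous ideal containing $T^{\A}$, then there is an
$\A$-lex plus powers ideal $L$ with the same Hilbert function as $K$. Moreover,
$\beta_i(P/K)\le\beta_i(P/L)$ for all $i$.
\end{theorem}

By \cite{OA1,OA2}, in characteristic zero it is enough that $K$ contain some
homogeneous regular sequence of degrees $a_1,\dots,a_c$. We will not use this.

When $c=n$, we put $B=P/T^{\A}$ and
\[
h_d=\dim_kB_d,\qquad \tau_j=\sum_{d\ge j}h_d,\qquad w=w(\A)=\max_d h_d .
\]
So $h_d$ is the coefficient of $z^d$ in $\prod_i(1+z+\dots+z^{a_i-1})$, and
$\tau_0=|\A|$. The sequence $h_d$ is log-concave. The monomials of $B$ also have
the \emph{normalized matching property}: if $h_d\neq0$, then any $m$ monomials
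of degree $d$ have at least $mh_{d+1}/h_d$ nonzero multiples of degree $d+1$
(see \cite{Har,HK}). These two facts, and the next lemma, hold for arbitrary
positive integers $a_i$ in any order.

\begin{lemma}\label{l:box}
For $\lambda\ge0$ put $\Phi(\lambda)=\sum_{d\ge0}\max\{\lambda h_d-h_{d+1},0\}$.
Every homogeneous ideal $Y\subseteq B$ satisfies
\[
\lambda\,\ell(Y)-\ell(\n Y)\le\Phi(\lambda).
\]
Furthermore $\Phi(1)=w$, and if $h_j\ne0$ and $\lambda=h_{j+1}/h_j$, then
$\Phi(\lambda)=\lambda\tau_j-\tau_{j+1}$.
\end{lemma}

\begin{proof}
Fix a monomial order. The initial space of $(\n Y)_{d+1}$ contains the
multiples of the initial monomials of $Y_d$. Hence
$\dim(\n Y)_{d+1}\ge(h_{d+1}/h_d)\dim Y_d$ whenever $h_d\ne0$, and
\[
\lambda\,\ell(Y)-\ell(\n Y)\le
\sum_{h_d\ne0}\frac{\dim Y_d}{h_d}\,(\lambda h_d-h_{d+1})\le\Phi(\lambda).
\]
By log-concavity the ratios $h_{d+1}/h_d$ do not increase. So for
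$\lambda=h_{j+1}/h_j$, the number $\lambda h_d-h_{d+1}$ is nonpositive for $d<j$
and nonnegative for $d\ge j$. This gives the last formula. In the same way,
$\Phi(1)$ is a telescoping sum which starts at a largest $h_d$.
\end{proof}

In particular, a homogeneous ideal of $B$ needs at most $w$ generators. It
follows that a graded quotient $B/Y$ has socle of dimension at most $w$, because
the socle is a quotient of $(Y:\n)/\n(Y:\n)$. The following example shows that
none of this carries over word for word to local rings.

\begin{example}\label{e:fails}
Let $C=k[[x,y]]/(xy,\,x^2-y^3)$. Both equations have order $2$, but the tangent
cone is defined by $(x^2,xy,y^4)$. The Hilbert function of $C$ is $1\ 2\ 1\ 1$,
which does not occur for any quotient of $k[T_1,T_2]/(T_1^2,T_2^2)$.

Now let $D=C\otimes_kC$. It is defined by four equations of order $2$ in four
variables, and its Hilbert function is $1\ 4\ 6\ 6\ 5\ 2\ 1$. Give $x$ weight $3$
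and $y$ weight $2$. Then $C$ has a basis with weights $0,2,3,4,6$, so the
components $D_5,D_6,D_7$ have dimensions $2,5,2$. Every variable has weight at
least $2$. Hence the socle of $D/D_{\ge7}$ contains $D_5\oplus D_6$, and the last
Betti number of this ring is at least $7$. But $w(\{2,2,2,2\})=6$, so no
$\{2,2,2,2\}$-lex plus powers ideal has so large a last Betti number.

Similarly, the ideal $D_{\ge6}$ needs at least $7$ generators, which is more
than any power of the maximal ideal needs. So the Sperner property, which for
standard graded complete intersections follows from the Eisenbud-Green-Harris
conjecture \cite{HWW}, fails for $D$.
\end{example}

\section{Roots of a regular sequence}\label{s:roots}

In this section we construct the roots and relate their Koszul homology to
Betti numbers. The first lemma is essentially in \cite{BH,HUB}. We include a
proof in order to have it over an arbitrary ring.

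\begin{lemma}\label{l:root}
Let $J$ be an ideal of a ring $R$, let $a\ge1$, and let $f\in J^a$. Then there
is a square matrix $t$ with entries in $J$ such that $t^a=f\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Write $f=\sum_{s=1}^rg_{s,0}\,g_{s,1}\cdots g_{s,a-1}$ with all $g_{s,j}\in J$.
Let $\Lambda$ be the quotient of $R[z]$ by the $a$th cyclotomic polynomial, and
let $\zeta$ be the class of $z$. Index a basis $v_j$ of $\Lambda^a$ by
$j\in\mathbb{Z}/a$, and define
\[
C_sv_j=g_{s,j}v_{j+1},\qquad Ev_j=\zeta^jv_j.
\]
Then $C_s^a=g_{s,0}\cdots g_{s,a-1}\cdot\mathrm{Id}$, $E^a=\mathrm{Id}$ and
$EC_s=\zeta C_sE$. On $(\Lambda^a)^{\otimes r}$ put
\[
G_s=E\otimes\dots\otimes E\otimes C_s\otimes\mathrm{Id}\otimes\dots\otimes\mathrm{Id},
\]
with $C_s$ in position $s$. We have $G_{s'}G_s=\zeta G_sG_{s'}$ for $s<s'$.

If $vu=\zeta uv$, then the coefficients in the expansion of $(u+v)^a$ are
Gaussian binomial coefficients evaluated at $\zeta$. All but the two outer ones
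are divisible in $\mathbb{Z}[z]$ by the $a$th cyclotomic polynomial, so
$(u+v)^a=u^a+v^a$. By induction on the number of summands, $t=G_1+\dots+G_r$
satisfies $t^a=\sum_sG_s^a=f\cdot\mathrm{Id}$. Finally, $\Lambda$ is free of
finite rank over $R$. Viewed as a matrix over $R$, the map $t$ has entries in
$J$.
\end{proof}

For commuting endomorphisms $\bt=t_1,\dots,t_n$ of a module $Q$, we write
$\bt^jQ$ for the sum of the images of the monomials of degree $j$ in the $t_i$.
We write $H_i(\bt;Q)$ for Koszul homology. The graded module
$\gr_{\bt}Q=\bigoplus_j\bt^jQ/\bt^{j+1}Q$ is a module over $R[\bT]=R[T_1,\dots,T_n]$,
with $T_i$ acting through $t_i$.

\begin{proposition}\label{p:roots}
Let $(R,\m)$ be a local ring, let $J\subseteq\m$ be an ideal, and let
$f_i\in J^{a_i}$ for $1\le i\le n$, where each $a_i\ge1$. Then there are
commuting $N\times N$ matrices $t_1,\dots,t_n$ with entries in $J$ such that
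$t_i^{a_i}=f_i\cdot\mathrm{Id}$. If $\f=f_1,\dots,f_n$ is a system of parameters
for a Cohen-Macaulay module $M$, then any such matrices satisfy
\begin{equation}\label{eq:length}
\ell(M^N/\bt M^N)=N\cdot\frac{\ell(M/\f M)}{a_1\cdots a_n}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a root of each $f_i$ by Lemma \ref{l:root}, acting on a free module
$F_i$. Let $t_i$ be this root acting on the $i$th factor of
$F_1\otimes_R\dots\otimes_RF_n$. The $t_i$ commute and have entries in $J$.

The ring $R'=R[\bT]/(T_1^{a_1}-f_1,\dots,T_n^{a_n}-f_n)$ is finite over $R$ and
local, with the same residue field, so lengths over $R$ and over $R'$ agree.
The $t_i$ make $M^N$ an $R'$-module. It is Cohen-Macaulay, and $\bT$ is a system
of parameters for it, because $T_1^{a_1},\dots,T_n^{a_n}$ is a maximal regular
sequence on it with quotient of finite length. For a Cohen-Macaulay module the
colength of a system of parameters is its multiplicity. Raising the parameters
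to the powers $a_i$ multiplies this by $a_1\cdots a_n$, which is
\eqref{eq:length}.
\end{proof}

Note that for every submodule $X$ of every $R$-module, $X^N$ is stable under the
$t_i$, and in fact $t_iX^N\subseteq(JX)^N$.

\begin{example}
For the equations $xy$ and $x^2-y^3$ of Example \ref{e:fails} we may take
\[
t_1=\begin{pmatrix}0&x\\y&0\end{pmatrix}\otimes\mathrm{Id},\qquad
t_2=\mathrm{Id}\otimes\begin{pmatrix}x&y\\-y^2&-x\end{pmatrix}.
\]
Here $N=4$ and $\ell(R^4/\bt R^4)=5$. Thus $\gr_{\bt}C^4$, which has length $20$,
is built from five copies of $k[T_1,T_2]/(T_1^2,T_2^2)$. In this sense $C$ is
$5/4$ of a monomial complete intersection.
\end{example}

In this example $\bt R^N$ is strictly smaller than $\m R^N$, so the Koszul
complex on $\bt$ does not resolve a vector space. Its homology nevertheless
bounds the Betti numbers.

\begin{lemma}\label{l:deform}
Let $(R,\m,k)$ be a regular local ring of dimension $n$, and let
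$t_1,\dots,t_n$ be commuting $N\times N$ matrices with entries in $\m$. Let $X$
be an $R$-module such that $H_i(\bt;X^N)$ has finite length. Then
\[
N\,\beta_i(X)\le\ell\bigl(H_i(\bt;X^N)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\m=(x_1,\dots,x_n)$ and $S=R[z]_{(\m,z)}$. The matrices
$u_j=t_j+zx_j\cdot\mathrm{Id}$ commute. Put $H=H_i(\bu;(X\otimes_RS)^N)$. Since
$z$ is regular on $X\otimes_RS$ with quotient $X$, the long exact sequence of
Koszul homology gives an injection
\[
H/zH\hookrightarrow H_i(\bt;X^N).
\]
So $H/zH$ has finite length and $\dim H\le1$. By the associativity formula,
\[
\ell(H/zH)-\ell(0:_Hz)=
\sum_{\dim S/\mathfrak{q}=1}\ell(H_{\mathfrak{q}})\,\ell\bigl(S/(\mathfrak{q},z)\bigr),
\]
where $\mathfrak{q}$ runs over the primes of dimension one in the support of
$H$. The prime $\mathfrak{p}=\m S$ has $S/\mathfrak{p}=k[z]_{(z)}$. Therefore
\begin{equation}\label{eq:semi}
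\ell(H_{\mathfrak{p}})\le\ell(H/zH)\le\ell\bigl(H_i(\bt;X^N)\bigr).
\end{equation}

It remains to compute $H_{\mathfrak{p}}$. The ring $\widetilde R=S_{\mathfrak{p}}$
is regular local of dimension $n$, with maximal ideal $\m\widetilde R$ and
residue field $k(z)$. The map $(v_1,\dots,v_n)\mapsto\sum_ju_jv_j$ induces a
linear map
\[
\bigl(k(z)^N\bigr)^n\longrightarrow\m\widetilde R^N/\m^2\widetilde R^N .
\]
If we identify the target with $(k(z)^N)^n$ by means of $x_1,\dots,x_n$, this
map is $z\cdot\mathrm{Id}$ plus a matrix over $k$. So it is invertible, and
Nakayama's lemma gives $\bu\widetilde R^N=\m\widetilde R^N$.

The Koszul complex $K(\bu;\widetilde R^N)$ thus has $H_0=k(z)^N$. At a
nonmaximal prime its $H_0$ vanishes. By the determinant trick, some element
congruent to $1$ modulo $(\bu)$, in the commutative ring generated by the $u_j$,
then annihilates the localized module, and so the localized complex is exact.
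Hence $K(\bu;\widetilde R^N)$ is a free complex of length $n$ with homology of
finite length. By the acyclicity lemma it is a free resolution of $k(z)^N$.
Consequently
\[
H_{\mathfrak{p}}\cong\Tor_i^{\widetilde R}\bigl(X\otimes_R\widetilde R,\,k(z)\bigr)^N,
\]
which has length $N\beta_i(X)$ because $\widetilde R$ is flat over $R$. Now
apply \eqref{eq:semi}.
\end{proof}

\section{Betti numbers in regular local rings}\label{s:betti}

We need one more comparison, which is due to Serre \cite[Chapter IV]{Ser}.

\begin{lemma}\label{l:serre}
Let $Q$ be a module over a local ring, and let $t_1,\dots,t_n$ be elements of
the maximal ideal with $\ell(Q/\bt Q)<\infty$. Then
$\ell(H_i(\bt;Q))\le\ell(H_i(\bT;\gr_{\bt}Q))<\infty$ for all $i$.
\end{lemma}

\begin{proof}
Filter the Koszul complex $K=K(\bt;Q)$ by the subcomplexes $K^{(j)}$ with
$K^{(j)}_p=\bt^{j-p}K_p$, where $\bt^{j-p}K_p=K_p$ for $j\le p$. The associated
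graded complex is $K(\bT;\gr_{\bt}Q)$. Its homology has finite length, so it
vanishes in all degrees $j\ge j_0$, for some $j_0$. Then $K^{(j_0)}/K^{(j)}$ is
exact for every $j\ge j_0$. By Krull's intersection theorem $K^{(j_0)}$ is exact,
and so $K$ has the same homology as $K/K^{(j_0)}$. The latter complex has a
finite filtration, and the length of homology is subadditive in short exact
sequences of complexes.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $(R,\m,k)$ be a regular local ring of dimension $n$, and let
$\A=\{a_1,\dots,a_c\}$. Let $\f=f_1,\dots,f_c$ be a regular sequence with
$f_i\in\m^{a_i}$, complete it to a system of parameters by elements
$\y=y_{c+1},\dots,y_n$, and put
\[
\rho=\ell\bigl(R/(\f,\y)\bigr)/|\A|.
\]
For every ideal $I\supseteq(\f)$ there are $\A$-lex plus powers ideals
$L_1,\dots,L_r$ of $P$ and positive rational numbers $\gamma_1,\dots,\gamma_r$
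with $\sum_s\gamma_s=\rho$ such that:
\begin{enumerate}
\item for all $i\ge0$,
\[
\beta_i(R/I)\le\sum_s\gamma_s\,\beta_i(P/L_s);
\]
\item for all $j\ge1$,
\[
\ell\bigl(R/(I+\m^j)\bigr)\le\sum_s\gamma_s\,\ell\bigl(P/(L_s+\n^j)\bigr)
\le\ell\bigl(R/(I+(\y)^j)\bigr).
\]
\end{enumerate}
In particular, if $I$ has finite colength, then
$\ell(R/I)=\sum_s\gamma_s\,\ell(P/L_s)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:roots} to the system of parameters $\f,\y$, with $J=\m$
and exponents $a_1,\dots,a_c,1,\dots,1$. We obtain commuting matrices
$t_1,\dots,t_n$ with entries in $\m$, such that $t_i^{a_i}=f_i$ for $i\le c$ and
$t_i=y_i$ for $i>c$. The module $U=R^N/\bt R^N$ has length $r=N\rho$.

Let $Q=(R/I)^N$. Since $Q/\bt Q$ is a quotient of $U$, we have a graded
presentation
\[
\gr_{\bt}Q=U[\bT]/W.
\]
For $i\le c$ the endomorphism $t_i^{a_i}=f_i$ is zero on $Q$, so $W$ contains
$T_i^{a_i}U[\bT]$. Choose a composition series
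$U=U_0\supset U_1\supset\dots\supset U_r=0$ of the $R$-module $U$. The images of
the $U_s[\bT]$ filter $\gr_{\bt}Q$ by graded submodules. The $s$th factor is a
quotient of $(U_{s-1}/U_s)[\bT]\cong P$, so it has the form $P/K_s$, where $K_s$
is a homogeneous ideal containing $T^{\A}$. Let $L_s$ be the $\A$-lex plus
powers ideal with the same Hilbert function as $K_s$, and put $\gamma_s=1/N$.
Then $\sum_s\gamma_s=\rho$.

For (1), we use in turn Lemma \ref{l:deform}, Lemma \ref{l:serre} (over the
local ring $R'$ in the proof of Proposition \ref{p:roots}), the subadditivity of
Koszul homology, and Theorem \ref{t:pure}:
\begin{align*}
N\beta_i(R/I)&\le\ell\bigl(H_i(\bt;Q)\bigr)
\le\ell\bigl(H_i(\bT;\gr_{\bt}Q)\bigr)\\
&\le\sum_{s=1}^r\beta_i(P/K_s)\le\sum_{s=1}^r\beta_i(P/L_s).
\end{align*}

For (2), adding up the graded pieces of degree less than $j$ gives
\[
\ell(Q/\bt^jQ)=\sum_{s=1}^r\ell\bigl(P/(L_s+\n^j)\bigr).
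\]
The $y_i$ are among the $t_i$, and all the $t_i$ have entries in $\m$. Hence
$(\y)^jQ\subseteq\bt^jQ\subseteq\m^jQ$, and (2) follows on dividing by $N$. If
$I$ has finite colength, both outer terms of (2) equal $\ell(R/I)$ for large
$j$.
\end{proof}

\begin{remark}\label{r:reduction}
Replacing $R$ by $R[z]_{\m R[z]}$ changes none of the lengths, multiplicities
or Betti numbers, so we may suppose that $k$ is infinite. We may then choose
$\y$ to generate a minimal reduction of the maximal ideal of $R/(\f)$. With this
choice
\[
\rho=e(R/(\f))/|\A|,
\]
as in the introduction. Moreover, $(\y)$ is a reduction of the maximal ideal of
$R/I$, so the two outer terms of (2) are eventually polynomials with the same
leading term. It follows, for $I\ne R$, that $\dim P/L_s\le\dim R/I$ for all
$s$, and that
\[
e(R/I)=\sum_{\dim P/L_s=\dim R/I}\gamma_s\,e(P/L_s).
\]
\end{remark}

\begin{remark}
If $\rho=1$, then $U$ has length $N$ and maps onto $k^N$. Hence
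$\bt R^N=\m R^N$, and the first inequality in (2) is an equality. So the Hilbert
function of $R/I$ is an average of the Hilbert functions of lex plus powers
ideals. For $c=0$ we may take $N=1$ and $(\y)=\m$, and we recover the known
bound by the lex ideal of the tangent cone.
\end{remark}

For $c=n$ the theorem identifies all linear upper bounds on Betti numbers in
terms of the two colengths.

\begin{corollary}\label{c:linear}
Fix a field $k$, a list $\A=\{a_1,\dots,a_n\}$, real numbers $p,q$, and real
numbers $p_0,\dots,p_n\ge0$. The following are equivalent.
\begin{enumerate}
\item Every $\A$-lex plus powers ideal $L$ satisfies
\[
\textstyle\sum_ip_i\,\beta_i(P/L)\le p\,\ell(P/L)+q\,|\A|.
\]
\item For every regular local ring $R$ of dimension $n$ with residue field $k$,
every regular sequence $f_1,\dots,f_n$ with $f_i\in\m^{a_i}$, and every ideal
$I\supseteq(\f)$,
\[
\textstyle\sum_ip_i\,\beta_i(R/I)\le p\,\ell(R/I)+q\,\ell(R/(\f)).
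\]
\end{enumerate}
\end{corollary}

\begin{proof}
To get (2), multiply the inequality for $L_s$ by $\gamma_s$ and add, using
Theorem \ref{t:main} and $\rho|\A|=\ell(R/(\f))$. To get (1), take $R=P_{\n}$ and
$f_i=T_i^{a_i}$.
\end{proof}

In particular, let $b_i(\A)$ be the largest value of $\beta_i(P/L)$ over the
finitely many $\A$-lex plus powers ideals. Then
\begin{equation}\label{eq:bi}
\beta_i(R/I)\le\frac{b_i(\A)}{|\A|}\,\ell(R/(\f)),
\end{equation}
and for each $i$ the constant is best possible.

\section{Applications to first and last Betti numbers}\label{s:apply}

The Eisenbud-Green-Harris conjecture gives a lower bound for the growth of an
ideal of a complete intersection under multiplication by the maximal ideal. Our
local version of this bound does not require a regular ring, and the maximal
ideal may be replaced by any ideal $J$. We keep the notation $h_d$, $\tau_j$,
$w$ and $\Phi$ of section 2.

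\begin{theorem}\label{t:growth}
Let $(R,\m,k)$ be a local ring, let $J\subseteq\m$ be an ideal, and let $M$ be
a Cohen-Macaulay module of dimension $n$. Let $\f$ be a system of parameters
for $M$ with $f_i\in J^{a_i}$, and put $\rho=\ell(M/\f M)/|\A|$. Then every
submodule $X\subseteq M/\f M$ satisfies
\[
\lambda\,\ell(X)-\ell(JX)\le\rho\,\Phi(\lambda)\qquad\text{for all }\lambda\ge0.
\]
In particular:
\begin{enumerate}
\item $\ell(X/JX)\le\rho\,w$;
\item $\ell(JX)-\rho\tau_{j+1}\ge\dfrac{h_{j+1}}{h_j}\bigl(\ell(X)-\rho\tau_j\bigr)$
whenever $h_j\ne0$;
\item $\ell\bigl(J^j(M/\f M)\bigr)\ge\rho\,\tau_j$ for all $j\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\bt$ by Proposition \ref{p:roots}. Put $Q=(M/\f M)^N$ and
$U=M^N/\bt M^N$, so that $U$ has length $r=N\rho$. The natural surjection
\[
U[\bT]/T^{\A}U[\bT]\longrightarrow\gr_{\bt}Q
\]
is an isomorphism, since both sides have length $r|\A|$. A composition series of
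$U$ therefore gives a filtration
$\gr_{\bt}Q=G_0\supset G_1\supset\dots\supset G_r=0$ by graded submodules, with
$G_{s-1}/G_s\cong B$ for every $s$.

For a submodule $X\subseteq M/\f M$, let $\ini(X)\subseteq\gr_{\bt}Q$ be the
associated graded module of $X^N$ for the induced filtration. Let $X_s$ be the
image of $\ini(X)\cap G_{s-1}$ in $G_{s-1}/G_s\cong B$. The $X_s$ are homogeneous
ideals of $B$, and
\[
\sum_s\ell(X_s)=N\ell(X).
\]
Since $t_iX^N\subseteq(JX)^N$, we have $T_i\ini(X)\subseteq\ini(JX)$, and so
$\n X_s\subseteq(JX)_s$. By Lemma \ref{l:box},
\[
N\bigl(\lambda\,\ell(X)-\ell(JX)\bigr)\le
\sum_{s=1}^r\bigl(\lambda\,\ell(X_s)-\ell(\n X_s)\bigr)\le N\rho\,\Phi(\lambda).
\]
The choices $\lambda=1$ and $\lambda=h_{j+1}/h_j$ give (1) and (2). Finally, (3)
is an equality for $j=0$, and it follows from (2) by induction on $j$.
\end{proof}

For $J=\m$ and $M=R$, part (1) bounds the Dilworth number \cite{Wat} of
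$R/(\f)$, that is, the largest number of generators of its ideals. When $R$ is
Gorenstein, $\mu(I/(\f))$ is the dimension of the socle of the quotient by the
residual ideal $(\f):I$. So, as in \cite{RS}, the statements for generators and
for socles are equivalent. Both hold without the Gorenstein hypothesis. We state
them for an arbitrary $\m$-primary ideal, writing $\type(R/I)$ for the dimension
of the socle.

\begin{corollary}\label{c:gens}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $n\ge1$, and let
$I\subseteq\m^a$ be $\m$-primary, where $a\ge2$. Let $\A=\{a,\dots,a\}$, so that
$w$ is the largest coefficient of $(1+z+\dots+z^{a-1})^n$. Then
\[
\mu(I)\le n+\frac{w}{a^n}\,e(I)\qquad\text{and}\qquad
\type(R/I)\le\frac{w}{a^n}\,e(I).
\]
If $R$ is regular, then for all $i$,
\[
\beta_i(R/I)\le\frac{b_i(\A)}{a^n}\,e(I)\le\binom ni\frac{w}{a^n}\,e(I).
\]
\end{corollary}

\begin{proof}
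We may assume that the residue field is infinite. Let $\f$ generate a minimal
reduction of $I$. Then $f_i\in\m^a$ and $\ell(R/(\f))=e(I)$. Apply Theorem
\ref{t:growth}(1) with $J=\m$. Taking $X=I/(\f)$ gives the first inequality.
Taking $X=(I:\m)/(\f)$ gives the second, because the socle of $R/I$ is a
quotient of $X/\m X$.

The bound by $b_i(\A)$ is \eqref{eq:bi}. For the last inequality, let $L$ be
$\A$-lex plus powers. Then $\beta_i(P/L)$ is at most the number of generators of
the module of Koszul cycles in $(P/L)^{\binom ni}$. This module has a filtration
with $\binom ni$ factors, each a quotient of a homogeneous ideal of $B$. Each
factor needs at most $w$ generators by Lemma \ref{l:box}.
\end{proof}

By the local central limit theorem, $w/a^n$ is asymptotic to
$\sqrt{6/(\pi n(a^2-1))}$ as $n\to\infty$. The next two examples show how sharp
the bounds are.

\begin{example}
Let $R=k[[x_1,\dots,x_n]]$ with $n\ge3$, let $a\ge2$, and put
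$j=\lceil n(a-1)/2\rceil$. Then $j\ge a$ and $h_j=w$. The ideals
\[
I=(x_1^a,\dots,x_n^a)+\m^j\qquad\text{and}\qquad I'=(x_1^a,\dots,x_n^a)+\m^{j+1}
\]
lie in $\m^a$ and have multiplicity $a^n$. We have $\mu(I)=n+w$ and
$\type(R/I')=w$. So the first two bounds of Corollary \ref{c:gens} are attained
for every $n\ge3$ and every $a\ge2$.
\end{example}

\begin{example}\label{e:rho}
Fix $q\ge2$. Let $R=k[[x,y,z_1,\dots,z_m]]$ and
\[
\f=xy,\ x^2-y^q,\ z_1^2,\ \dots,\ z_m^2,
\]
so that all the $a_i$ are $2$. The ring $C_q=k[[x,y]]/(xy,x^2-y^q)$ has length
$q+2$, and so $\rho=(q+2)/4$. Let $H$ be the Hilbert function of $C_q$, and let
$j=\lfloor m/2\rfloor$. The $j$th power of the maximal ideal of $R/(\f)$ needs
\[
\sum_iH(i)\binom{m}{j-i}\sim(q+2)\binom mj
\]
generators, as $m\to\infty$. The bound of Theorem \ref{t:growth}(1) is
$\frac{q+2}{4}\binom{m+2}{j+1}$, which has the same asymptotic value. These
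generators also lie in the socle of $R/((\f)+\m^{j+1})$, and $b_n(\A)=w$. Hence,
for each of these values of $\rho$, the bound on generators and the bound
\eqref{eq:bi} for $i=n$ are asymptotically attained in regular local rings.
\end{example}

The situation is different when $n$ is fixed and $\rho$ is large, since the
orders $a_i$ then say little about the $f_i$. We close with a version of Theorem
\ref{t:growth}(1) in which the last order is replaced by a ratio of
multiplicities.

Let $\A'=\{a_1,\dots,a_{n-1}\}$ and $B'=k[T_1,\dots,T_{n-1}]/T^{\A'}$. For an
integer $\lambda\ge0$, let $W(\lambda)$ be the sum of the $\lambda$ largest
values of the Hilbert function of $B'$, counted with repetition and padded with
zeros. Extend $W$ linearly between consecutive integers. Then $W$ is concave and
$W\le|\A'|$. Since the Hilbert function of $B'$ is unimodal, for an integer
$\lambda\ge1$ the number $W(\lambda)$ is the largest value of the Hilbert
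function of $B'[Y]/(Y^\lambda)$.

\begin{theorem}\label{t:last}
Let $M$ be a Cohen-Macaulay module of dimension $n\ge1$ over a local ring
$(R,\m,k)$, and let $J\subseteq\m$ be an ideal. Let $\f$ be a system of
parameters for $M$ with $f_i\in J^{a_i}$ for $i<n$. Let $y\in J$ be such that
$f_1,\dots,f_{n-1},y$ is also a system of parameters, and put
\[
e=\ell(M/\f M),\qquad e'=\ell\bigl(M/(f_1,\dots,f_{n-1},y)M\bigr).
\]
Then every submodule $X\subseteq M/\f M$ satisfies
\[
\ell(X/JX)\le\frac{e'}{|\A'|}\,W\Bigl(\frac{e}{e'}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $\mathfrak{a}=(T_1,\dots,T_{n-1},Y)\subseteq R[T_1,\dots,T_{n-1},Y]$. For a
module $Z$ of finite length over this ring, let $\delta(Z)$ be the maximum of
$\ell(Z'/\mathfrak{a}Z')$ over the submodules $Z'\subseteq Z$. This number cannot
increase on passing to a quotient, and it is subadditive in short exact
sequences. Suppose also that $Z$ has a finite filtration, and that $\gr Z$ is
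made into a module by letting each variable act in degree $0$ or $1$. Then
$\mathfrak{a}\gr Z'\subseteq\gr(\mathfrak{a}Z')$ for every $Z'$, and so
$\delta(Z)\le\delta(\gr Z)$. In particular, Lemma \ref{l:box} gives
\[
\delta\bigl(B'[Y]/(Y^\lambda)\bigr)\le W(\lambda)
\]
for every integer $\lambda\ge0$.

Choose commuting roots $t_1,\dots,t_{n-1}$ of $f_1,\dots,f_{n-1}$ with entries
in $J$. Let $T_i$ act on $Q=(M/\f M)^N$ by $t_i$, and let $Y$ act by $y$. Since
$\mathfrak{a}X^N\subseteq(JX)^N$, we have $N\ell(X/JX)\le\delta(Q)$. Put
\[
V=M^N/(t_1,\dots,t_{n-1},f_n)M^N .
\]
By \eqref{eq:length}, applied with last exponent $1$ to each of the two systems
of parameters,
\[
\ell(V)=Ne/|\A'|\qquad\text{and}\qquad\ell(V/yV)\le r,\quad\text{where } r=Ne'/|\A'|.
\]
The associated graded module of $Q$ with respect to $t_1,\dots,t_{n-1}$ is a
quotient of $V[T_1,\dots,T_{n-1}]/(T^{\A'})$. Filter the coefficient module $V$
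by the powers of $y$. Then $\gr_yV$ is a graded quotient of $(V/yV)[Y]$, and a
composition series of $V/yV$ filters it with factors $k[Y]/(Y^{\lambda_s})$.
Adding zero factors if necessary, we may take $1\le s\le r$, and
$\sum_s\lambda_s=\ell(V)$. By the properties of $\delta$ and the concavity of
$W$,
\[
\delta(Q)\le\sum_{s=1}^r\delta\bigl(B'[Y]/(Y^{\lambda_s})\bigr)
\le\sum_{s=1}^rW(\lambda_s)\le r\,W\Bigl(\frac{\ell(V)}{r}\Bigr)
=r\,W\Bigl(\frac{e}{e'}\Bigr).
\]
Dividing by $N$ completes the proof.
\end{proof}

\begin{remark}
The bound of Theorem \ref{t:last} never exceeds $e'$. If $f_n\in J^{a_n}$ and
$e/e'\ge a_n$, it does not exceed $\rho w$ either, because $W(\lambda)/\lambda$
does not increase. Suppose that $R$ is regular with infinite residue field, that
$\f$ consists of general elements of an $\m$-primary ideal $I$, and that $y$ is
a general element of $\m$. Then $e'$ is a mixed multiplicity of $I$ and $\m$,
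and $e'\le e(I)^{1-1/n}$ by \cite{ReSh}. We do not know the smallest constant
$c_n$ for which $\mu(I)\le n+(c_n+o(1))\,e(I)^{1-1/n}$ as $e(I)\to\infty$. In
particular, we do not know whether homogeneous ideals are extremal for this
problem.
\end{remark}

\end{document}
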